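\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Shrinking Associated Bases via $c_0$-Sums]{Shrinking Associated Bases of Schauder Frames via $c_0$-Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the norm introduced by Beanland and Freeman yields a shrinking associated basis for every shrinking Schauder frame of a Banach space $X$. Their space embeds into $c_0(X)$ by means of tail sums, and the Hahn--Banach theorem then shows that its basis is shrinking. The norm depends on a sequence $(N_k)$. We determine exactly which sequences give an associated space, and show by example that the condition originally stated has to be strengthened slightly.
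\end{abstract}

\maketitle

\section{Introduction}

A frame $(x_i)_{i=1}^\infty$ for a Hilbert space $H$, together with a dual frame $(f_i)_{i=1}^\infty$, expands each $x\in H$ as $x=\sum\langle x,f_i\rangle x_i$. Although the frame may be redundant, the expansion factors the identity of $H$ through $\ell_2$, where one has a basis to work with.

In a separable infinite dimensional Banach space $X$, the expansion itself serves as the definition \cite{CDOSZ}. A {\em Schauder frame} for $X$ is a sequence $(x_i,f_i)_{i=1}^\infty\subseteq X\times X^*$ with $x=\sum f_i(x)x_i$ for every $x\in X$. As usual, all $x_i$ are assumed to be nonzero. The role of $\ell_2$ is taken by an {\em associated space}. This is a Banach space $Z$ with a basis $(z_i)_{i=1}^\infty$, called an {\em associated basis}, such that
\[
Tx=\sum_{i=1}^\infty f_i(x)z_i\qquad\text{and}\qquad S\Big(\sum_{i=1}^\infty a_iz_i\Big)=\sum_{i=1}^\infty a_ix_i
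\]
define bounded operators $T:X\to Z$ and $S:Z\to X$. Associated spaces always exist, by a construction going back to Pe{\l}czy{\'n}ski \cite{Pel} (see also \cite{CHL}).

It is harder to make the associated basis inherit a property of the frame. Under an additional local hypothesis, Liu \cite{Liu} showed that a shrinking frame has a shrinking associated basis. Beanland, Freeman, and Liu \cite{BFL} removed that hypothesis by using weakly null trees. More recently, Freeman, Hu, Liu, and Shen \cite{FHLS} obtained shrinking dilations by interpolation in the unconditional setting of operator-valued measures. For general Schauder frames, the simplest proof we know of is that of Beanland and Freeman \cite{BF}, who found an explicit norm. Write $P_{[m,n]}x=\sum_{i=m}^nf_i(x)x_i$, and let $(z_i)$ be the unit vectors of $c_{00}$. For a strictly increasing sequence $(N_k)_{k=1}^\infty$ in $\N$, their space $Z_{(N_k)}$ is the completion of $c_{00}$ under
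\begin{equation}\label{E:norm}
\Big\|\sum a_iz_i\Big\|=\sup_{m\leq n}\Big\|\sum_{i=m}^na_ix_i\Big\|\vee
\sup_{\substack{m_0\leq n_0\leq k\\ N_k\leq m\leq n}}2^k\Big\|P_{[m_0,n_0]}\sum_{i=m}^na_ix_i\Big\|.
\end{equation}
We give a much shorter proof of their main theorem, in the following sharp form.

\begin{theorem}\label{T:intro}
Let $(x_i,f_i)_{i=1}^\infty$ be a shrinking Schauder frame for $X$. For a strictly increasing sequence $(N_k)_{k=1}^\infty$ in $\N$ and $x\in X$, put
\[
\rho_k(x)=\sup_{\substack{m_0\leq n_0\leq k\\ N_k\leq m\leq n}}\|P_{[m_0,n_0]}P_{[m,n]}x\|.
\]
\begin{enumerate}
\item[(a)] One can choose $(N_k)$ so that $\rho_k(x)\leq4^{-k}\|x\|$ for all $k$ and $x$.
\item[(b)] For every choice of $(N_k)$, the sequence $(z_i)$ is a shrinking basis of $Z_{(N_k)}$, and $\|S\|\leq1$.
\item[(c)] $Z_{(N_k)}$ is an associated space, with associated basis $(z_i)$, if and only if $2^k\rho_k(x)\to0$ for every $x\in X$.
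\end{enumerate}
In particular, the choice in {\rm(a)} makes $(z_i)$ a shrinking associated basis.
\end{theorem}

This differs in one respect from \cite[Theorem 1.1]{BF}, which asserts that $Z_{(N_k)}$ is an associated space whenever
\begin{equation}\label{E:BF}
\sup_{\substack{m_0<n_0\leq k\\ N_k\leq m\leq n}}\|P_{[m_0,n_0]}P_{[m,n]}x\|\leq2^{-k}\|x\|\qquad\text{for all $k\in\N$ and $x\in X$.}
\end{equation}
Taken literally, that assertion is false. Condition \eqref{E:BF} bounds the partial sums of $\sum f_i(x)z_i$ but does not force them to converge (Example \ref{Ex}). The defect is a minor one, since if $(N_k)$ satisfies \eqref{E:BF} then $(N_{2k})$ satisfies the condition in (c) (Remark \ref{R:BF}). As (b) has no hypothesis on $(N_k)$ and (c) is an equivalence, Theorem \ref{T:intro} gives the conclusion of \cite[Theorem 1.1]{BF} in every case where it is true.

The substance of the theorem is (b). In \cite{BF} it is proved by extracting a subsequence from an arbitrary normalized block sequence and showing that either it is dominated by the basis of $c_0$, or it is equivalent to a weakly null basic sequence in $X$. Our proof uses no block sequences, subsequences, or cases. We observe that replacing the intervals $[m,n]$ in \eqref{E:norm} by tails $[m,\infty)$ gives an equivalent norm, and that this embeds $Z_{(N_k)}$ into a $c_0$-sum of copies of $X$. The whole dual space can then be read off from the Hahn--Banach theorem.

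The remaining ingredients are known, and we include their short proofs. Part (a) is \cite[Lemma 2.8]{BFL}. The estimate \eqref{E:tail} below is from the proof of \cite[Theorem 2.9]{BFL}, and expresses that the frame is strongly shrinking in the sense of Carando and Lassalle \cite{CL}. Representing functionals through an embedding into a $c_0$-sum is a classical device; see, for instance, the proof of \cite[Proposition 1.e.3]{LT}.

Section \ref{S:prelim} contains the definitions and the example. In Section \ref{S:main} we prove Theorem \ref{T:intro}, and deduce from the proof that $Z_{(N_k)}/TX$ embeds into $c_0$.

\section{Shrinking bases and frames, and an example}\label{S:prelim}

Let $(z_i)$ be a basis of $Z$, with coordinate functionals $(z_i^*)$, and denote their closed linear span by $[z_i^*]$. The sequence $(z_i^*)$ is always a basis of $[z_i^*]$, and $(z_i)$ is {\em shrinking} if $[z_i^*]=Z^*$.

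A Schauder frame $(x_i,f_i)$ for $X$ is {\em shrinking} if $f=\sum f(x_i)f_i$ in norm for every $f\in X^*$. Since $f\circ P_{[m,n]}=\sum_{i=m}^nf(x_i)f_i$, this says that
\begin{equation}\label{E:shrink}
\lim_{k\to\infty}\|f-f\circ P_{[1,k]}\|=0\qquad\text{for all }f\in X^*.
\end{equation}
The constant $C=\sup_{m\leq n}\|P_{[m,n]}\|$ is at least $1$, and it is finite by the uniform boundedness principle.

For a countable set $\Gamma$, let $c_0(\Gamma,X)$ be the space of families $(u_\gamma)_{\gamma\in\Gamma}$ in $X$ with $(\|u_\gamma\|)\in c_0(\Gamma)$, under the supremum norm. We use the standard fact that every functional on $c_0(\Gamma,X)$ has the form $(u_\gamma)\mapsto\sum g_\gamma(u_\gamma)$, where $g_\gamma\in X^*$ and $\sum\|g_\gamma\|<\infty$.

The following variation on \cite[Example 1]{BF} explains the form of Theorem \ref{T:intro}(c). It is not used in the proof.

\begin{example}\label{Ex}
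Let $X=\ell_2$ with unit vectors $(e_j)$, and for $j\in\N$ put
\[
(x_{2j-1},f_{2j-1})=(e_1,2^{-j}e_1^*),\qquad (x_{2j},f_{2j})=(e_{j+1},e_{j+1}^*).
\]
The operators $P_{[1,n]}$ are self-adjoint and converge pointwise to the identity, so this is a shrinking Schauder frame. Take $N_k=2k+1$, and for an interval $I$ let $\sigma(I)=\sum_{\{j\,:\,2j-1\in I\}}2^{-j}$. For finite intervals $J\subseteq[1,k]$ and $I\subseteq[N_k,\infty)$ we have
\[
P_JP_Ix=\sigma(J)\sigma(I)e_1^*(x)e_1,\qquad \sigma(J)\leq1,\qquad\sigma(I)\leq2^{-k}.
\]
Hence \eqref{E:BF} holds. However, taking $m=n=2k+1$ in \eqref{E:norm} gives
\[
\|f_{2k+1}(e_1)z_{2k+1}\|\geq2^{-k-1}\cdot2^k\|P_{[1,k]}e_1\|\geq\tfrac14\qquad\text{for all }k\in\N.
\]
Thus $\sum f_i(e_1)z_i$ diverges, and $Z_{(N_k)}$ is not an associated space.
\end{example}

\section{Obtaining a shrinking associated basis}\label{S:main}

Throughout this section $(x_i,f_i)$ is a shrinking Schauder frame for $X$. Parts (a), (b), and (c) of Theorem \ref{T:intro} are Proposition \ref{P:N}, Theorem \ref{T:main}, and Proposition \ref{P:T}, respectively.

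\begin{proposition}\label{P:N}
There is a strictly increasing sequence $(N_k)$ such that $\rho_k(x)\leq4^{-k}\|x\|$ for all $k\in\N$ and $x\in X$.
\end{proposition}

\begin{proof}
If $m_0\leq n_0\leq k$, then
\[
\|P_{[m_0,n_0]}P_{[m,n]}\|\leq\sum_{j=1}^k\|x_j\|\,\|f_j\circ P_{[m,n]}\|.
\]
By \eqref{E:shrink}, the right side tends to $0$ as $m\to\infty$, uniformly in $n\geq m$. Choose $N_k>N_{k-1}$ so that it is at most $4^{-k}$ whenever $n\geq m\geq N_k$.
\end{proof}

From now on $(N_k)$ is an arbitrary strictly increasing sequence in $\N$, and $Z=Z_{(N_k)}$. We first group the operators in \eqref{E:norm} according to the left endpoint $m$.

\begin{definition}
For $m\in\N$, let
\[
\cA_m=\{\Id_X\}\cup\{2^kP_{[m_0,n_0]}\,:\,m_0\leq n_0\leq k\text{ and }N_k\leq m\}.
\]
\end{definition}

The sets $\cA_m$ are finite and increase with $m$. For $z=\sum a_iz_i\in c_{00}$, formula \eqref{E:norm} becomes
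\begin{equation}\label{E:A}
\|z\|=\sup\Big\{\Big\|A\sum_{i=m}^na_ix_i\Big\|\,:\,m\leq n,\ A\in\cA_m\Big\}.
\end{equation}
This is a norm, because only finitely many values occur in the supremum and $\|z\|\geq|a_i|\|x_i\|$ for all $i$. Restricting $z$ to an interval $I$ replaces $[m,n]$ by $[m,n]\cap I$, which cannot lower the left endpoint, and so does not increase the norm. Hence $(z_i)$ is a bimonotone basis of $Z$.

\begin{theorem}\label{T:main}
The basis $(z_i)$ of $Z$ is shrinking, and $\|S\|\leq1$.
\end{theorem}

\begin{proof}
On $c_{00}$ define the tail operators $S_m(\sum a_iz_i)=\sum_{i\geq m}a_ix_i$. By \eqref{E:A}, they extend to operators $S_m:Z\to X$ with
\begin{equation}\label{E:S}
\|AS_m\|\leq1\qquad\text{for all }A\in\cA_m.
\end{equation}
In particular, $S=S_1$ has norm at most $1$.

We first check that $f\circ S_m\in[z_i^*]$ for all $f\in X^*$ and $m\in\N$. If $n\geq N_k$, then $\cA_n$ contains $\Id_X$ and $2^kP_{[1,k]}$, so \eqref{E:S} gives
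\begin{equation}\label{E:tail}
\begin{split}
\|f\circ S_n\|&\leq\|f\circ P_{[1,k]}S_n\|+\|(f-f\circ P_{[1,k]})\circ S_n\|\\
&\leq2^{-k}\|f\|+\|f-f\circ P_{[1,k]}\|.
\end{split}
\end{equation}
Thus $\|f\circ S_n\|\to0$ by \eqref{E:shrink}. Since $f\circ S_m-f\circ S_n=\sum_{i=m}^{n-1}f(x_i)z_i^*$ for $n>m$, it follows that $f\circ S_m\in[z_i^*]$.

Now let $\Gamma=\{(m,A):m\in\N,\ A\in\cA_m\}$, and for $z=\sum a_iz_i\in c_{00}$ put
\[
Uz=(AS_mz)_{(m,A)\in\Gamma}.
\]
Only finitely many coordinates of $Uz$ are nonzero, since each $\cA_m$ is finite and $S_mz=0$ for large $m$. If $m\leq n$ and $A\in\cA_m\subseteq\cA_{n+1}$, then
\[
A\sum_{i=m}^na_ix_i=AS_mz-AS_{n+1}z
\]
is a difference of two coordinates of $Uz$. By \eqref{E:A} and \eqref{E:S}, we get $\|Uz\|\leq\|z\|\leq2\|Uz\|$. So $U$ extends, with the same formula, to an isomorphic embedding of $Z$ into $c_0(\Gamma,X)$.

Let $\varphi\in Z^*$. By the Hahn--Banach theorem, $\varphi\circ U^{-1}$ extends from $UZ$ to $c_0(\Gamma,X)$. Hence there are $g_{m,A}\in X^*$ with $\sum\|g_{m,A}\|<\infty$ and
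\[
\varphi=\sum_{(m,A)\in\Gamma}(g_{m,A}\circ A)\circ S_m.
\]
This series converges in norm by \eqref{E:S}, and we have shown that each of its terms lies in $[z_i^*]$. Therefore $\varphi\in[z_i^*]$.
\end{proof}

\begin{proposition}\label{P:T}
$Z$ is an associated space, with associated basis $(z_i)$, if and only if $2^k\rho_k(x)\to0$ for every $x\in X$.
\end{proposition}

\begin{proof}
We know that $S$ is bounded. If $\sum f_i(x)z_i$ converges for every $x$, then $T$ is bounded by the uniform boundedness principle. So it suffices to show, for fixed $x$, that this series converges if and only if $2^k\rho_k(x)\to0$.

Let $\delta_p=\sup_{p\leq m\leq n}\|P_{[m,n]}x\|$, which tends to $0$ as $p\to\infty$. Treating the terms with $k\leq l$ and $k>l$ in \eqref{E:norm} separately, we have for all $l$ and all $p\leq q$ that
\begin{equation}\label{E:Cauchy}
\Big\|\sum_{i=p}^qf_i(x)z_i\Big\|\leq2^lC\delta_p\vee\sup_{k>l}2^k\rho_k(x).
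\end{equation}
If $2^k\rho_k(x)\to0$, then choosing first $l$ and then $p$ large shows that the series is Cauchy. Conversely, \eqref{E:norm} gives
\[
2^k\rho_k(x)\leq\sup_{N_k\leq m\leq n}\Big\|\sum_{i=m}^nf_i(x)z_i\Big\|,
\]
which tends to $0$ if the series converges.
\end{proof}

This completes the proof of Theorem \ref{T:intro}.

\begin{remark}\label{R:BF}
Suppose that $(N_k)$ satisfies \eqref{E:BF}, in which the case $m_0=n_0$ is omitted. We have $P_{[1,1]}=P_{[1,3]}-P_{[2,3]}$, $P_{[2,2]}=P_{[1,2]}+P_{[2,3]}-P_{[1,3]}$, and $P_{[j,j]}=P_{[1,j]}-P_{[1,j-1]}$ for $j\geq3$. Hence $\rho_k(x)\leq3\cdot2^{-k}\|x\|$ for $k\geq3$. By \eqref{E:Cauchy} with $l=2$, the partial sums of $\sum f_i(x)z_i$ have norm at most $4C^2\|x\|$. A bound of this kind is what the argument for $T$ in \cite{BF} provides. Moreover, for $k\geq2$, the $k$th quantity defined from the sequence $(N_{2k})$ is at most $\rho_{2k}(x)\leq3\cdot4^{-k}\|x\|$. So $Z_{(N_{2k})}$ is an associated space with a shrinking associated basis.
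\end{remark}

\begin{remark}
The proof of Theorem \ref{T:main} applies unchanged to the smaller sets $\{\Id_X\}\cup\{2^kP_{[1,k]}:N_k\leq m\}$. With these, \eqref{E:A} is the norm of \cite[Theorem 2.9]{BFL}. Thus the associated basis constructed there is already shrinking, and the subsequent renorming in \cite{BFL} is not needed for that conclusion.
\end{remark}

Beanland and Freeman also deduce from their block sequence analysis that $Z/TX$ is $c_0$ saturated \cite[Proposition 3.8]{BF}. Since $c_0$ is itself $c_0$ saturated \cite[Proposition 2.a.2]{LT}, the following is a strengthening of that result.

\begin{corollary}
If $Z=Z_{(N_k)}$ is an associated space, then $Z/TX$ embeds into $c_0$ and $Z$ embeds into $X\oplus c_0$.
\end{corollary}

\begin{proof}
As $ST=\Id_X$, the map $T$ is an isomorphic embedding and $Z=TX\oplus\ker S$. So it is enough to embed $\ker S$ into $c_0$. For $z=\sum a_iz_i\in\ker S$ we have $S_mz=-\sum_{i<m}a_ix_i$. Hence $U$ embeds $\ker S$ into the $c_0$-sum of the finite dimensional spaces $A(\Span_{i<m}x_i)$, $(m,A)\in\Gamma$. Each of these spaces $2$-embeds into some $\ell_\infty^d$, so their $c_0$-sum embeds into $c_0$.
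\end{proof}

\end{document}
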